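\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,float}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\cK{{\mathcal K}}
\def\cR{{\mathcal R}}
\def\cT{{\mathcal T}}
\def\pa{\partial}

\begin{document}

\title{\bf On the Closed-Form Solvability of\\ the Emden--Fowler Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lane--Emden function of a polytropic star has been known explicitly for the indices $0$, $1$ and $5$ since the nineteenth century, and for no other index. It belongs, with the Thomas--Fermi function, to the Emden--Fowler family $y''=cx^ay^m$. This paper determines all solutions of closed form in that family, for all complex $a$ and $m$. A closed form may involve algebraic functions, solutions of linear differential equations, abelian functions, compositions, inverses and implicit equations.

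We first reduce the existence of a single such solution to two algebraic questions about a planar vector field. We then answer these questions by comparing the hypergeometric variational equations along two invariant curves with the eigenvalues at an equilibrium.

The result is that the table of solvable cases compiled by Polyanin and Zaitsev is complete. Outside five lines and twenty points of the $(a,m)$-plane, only the power solution can have a closed form. In particular, $0$, $1$ and $5$ are the only solvable polytropic indices, and neither the Thomas--Fermi function nor the isothermal sphere has a closed form.
\end{abstract}

{\small {\bf Mathematics Subject Classification (2020)}: Primary 34A05; Secondary 12H05, 34M15, 85A15.

{\bf Keywords:} Emden--Fowler equation, Lane--Emden function, Thomas--Fermi function, Closed form, Darboux polynomial, Differential Galois theory.}

\section{Introduction}

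In 1870, Lane \cite{Lane} modelled the Sun as a ball of gas in equilibrium under its own gravity. The theory was developed by Emden \cite{Emden}, and it rests on the initial value problem
\begin{equation}\label{LE}
\theta''+\frac2\xi\,\theta'+\theta^n=0,\qquad \theta(0)=1,\quad\theta'(0)=0 .
\end{equation}
Its solution is the \emph{Lane--Emden function} of index $n$. For $n=0,1,5$ it equals $1-\xi^2/6$, $\sin\xi/\xi$ and $(1+\xi^2/3)^{-1/2}$, respectively. All other indices, including the physically important ones $3/2$ and $3$, are treated by series and numerical integration \cite{Ch}. The same is true of the \emph{isothermal sphere}
\begin{equation}\label{iso}
\psi''+\frac2\xi\,\psi'=e^{-\psi},\qquad \psi(0)=\psi'(0)=0,
\end{equation}
and of the \emph{Thomas--Fermi function} of atomic physics \cite{Th}, which solves $y''=x^{-1/2}y^{3/2}$ with $y(0)=1$ and $y(\infty)=0$.

The common setting for the power-law problems is the \emph{Emden--Fowler equation} \cite{Fo}
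\begin{equation}\label{EF}
y''=c\,x^ay^m,\qquad a,m\in\C,\quad c\in\C\setminus\{0\}.
\end{equation}
We consider holomorphic solutions on discs where $xy\ne0$, with arbitrary branches of the powers.

A theorem that excludes explicit formulas should allow as many formulas as possible. Let $\mathcal C$ be the smallest class of holomorphic functions on plane domains that contains the constants and the identity, and is stable under restriction and the following operations.
\begin{itemize}
\item[(C1)] Taking a derivative, or a function algebraic over finitely many members.
\item[(C2)] Taking a component of a solution of a linear system $Y'=MY$, where the entries of $M$ are members.
\item[(C3)] Forming $\varphi(f_1,\dots,f_g)$, where the $f_\alpha$ are members and $\varphi$ is an abelian function, holomorphic at the points concerned.
\item[(C4)] Taking a function $y(x)$ with $\Phi(x,y(x))=0$ and $\Phi_y(x,y(x))\neq0$. Here $\Phi$ is built from $x$, $y$ and constants by arithmetic operations and substitution into members, and every subexpression is holomorphic along the graph.
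\end{itemize}
A function \emph{has a closed form} if its restriction to some disc lies in $\mathcal C$. Operations (C1)--(C3) give the classical functions of Painlev\'e and Umemura \cite{Um}, among them all Liouvillian, Bessel, hypergeometric and elliptic functions. Operation (C4) adds compositions and inverses, so parametric representations $x=X(\tau)$, $y=Y(\tau)$ are allowed too.

\vspace{2ex}
\noindent{\bf Problem 1.} \emph{For which $a$ and $m$ does \eqref{EF} have a solution of closed form other than a power function?}
\vspace{2ex}

Many solvable cases have been found by changes of variables, Lie symmetries and the Painlev\'e test; see \cite{GL,Mach,MR}. The most extensive list is the table of Polyanin and Zaitsev \cite[Section 2.3]{PZ}. These methods do not show that the remaining cases are unsolvable.

There are two closely related negative results. Halburd \cite{Ha} showed that, for real $n\ge0$, the equation in \eqref{LE} has the algebro-Painlev\'e property only if $n=0,1,5$. That property concerns the branching of all solutions, and its failure does not exclude a formula for one of them. Moulin Ollagnier \cite{MO} classified the Liouvillian integrable Lotka--Volterra systems with nonzero parameters. Equation \eqref{EF} reduces to a system of Lotka--Volterra type, and Singer's theorem \cite{Si} connects Liouvillian trajectories with Liouvillian first integrals. The Liouvillian class is too small for Problem 1, however, since some of the known cases are solved by Airy functions. To our knowledge, Problem 1 has not been settled even for \eqref{LE}.

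Our main result answers it completely. Put
\begin{equation}\label{AB}
A=a+2,\qquad B=-a-m-1,\qquad S=A+B=1-m .
\end{equation}

\begin{thm}\label{main}
If $(a,m)$ belongs to Table \ref{tab}, then every solution of \eqref{EF} has a closed form. Otherwise no solution of \eqref{EF} has a closed form, except for the solutions $y=\kappa x^{(a+2)/(1-m)}$ with constant $\kappa$.
\end{thm}

\begin{table}[H]
\centering
\caption{The solvable Emden--Fowler equations}\label{tab}
\vspace{1ex}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|c|c|c|}
\hline
Case&$m$&$a$&Parameters \eqref{AB}\\ \hline
I&$0,\ 1$&arbitrary&$S=1$ or $S=0$\\
II&arbitrary&$0,\ -m-3$&$A=2$ or $B=2$\\
III&arbitrary&$-(m+3)/2$&$A=B$\\ \hline
1&$2$&$-15/7,\ -20/7$&$\{A,B\}=\{-1/7,-6/7\}$\\
2&$-1/2$&$-4/3,\ -7/6$&$\{2/3,5/6\}$\\
3&$-1/2$&$1,\ -7/2$&$\{3,-3/2\}$\\
4&$-7/5$&$1,\ -13/5$&$\{3,-3/5\}$\\
5&$-5/3$&$1,\ -7/3$&$\{3,-1/3\}$\\
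6&$-5/3$&$2,\ -10/3$&$\{4,-4/3\}$\\
7&$-5/3$&$-1/2,\ -5/6$&$\{3/2,7/6\}$\\
8&$-7$&$1,\ 3$&$\{3,5\}$\\
9&$-1/2$&$-2,\ -1/2$&$\{0,3/2\}$\\
10&$-2$&$-2,\ 1$&$\{0,3\}$\\ \hline
\end{tabular}
\end{table}

The solvability of these cases is known \cite{PZ}. The new assertion is the second one, which applies to each solution separately. We also treat the two limiting forms of \eqref{EF}.

\begin{thm}\label{expo}
Let $a,m\in\C$ and $c\neq0$.

\emph{(i)} If $m\neq0,1$, every solution of closed form of $y''=ce^xy^m$ is a constant multiple of $e^{x/(1-m)}$.

\emph{(ii)} If $a\neq0$, every solution of closed form of $y''=cx^ae^y$ differs from $-(a+2)\log x$ by a constant.
\end{thm}

For the excluded values these equations are linear or autonomous, hence solvable. The two theorems decide the classical examples.

\begin{cor}\label{c1}
The Lane--Emden function has a closed form if and only if $n\in\{0,1,5\}$. The Thomas--Fermi function and the solution of \eqref{iso} have no closed form.
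\end{cor}

\begin{cor}\label{c2}
Let $d\ge2$ be an integer and let $p>0$, $p\neq1$. The regular radial solution of $\Delta\theta+\theta^p=0$ near $0\in\mathbb R^d$ with $\theta(0)=1$ has a closed form if and only if $(d-2)p=d+2$ or $(d,p)=(16,2)$.
\end{cor}

The proof has two parts. The first is a criterion for planar vector fields. It adapts to the class $\mathcal C$ the ideas of Singer \cite{Si} and of Casale \cite{Ca}, who characterized the codimension one foliations with a small Galois groupoid. The second part studies variational equations along two invariant curves, which correspond to $y''=0$ and $y''=cy^m$. Higher variational equations were applied to planar fields in \cite{ALMP}. The variable that brings them to hypergeometric form is Yoshida's \cite{Yo}, and Tian and Zhang \cite{TZ} compare the resulting arithmetic conditions on two invariant manifolds of a Hamiltonian system. Our list of invariant curves (Lemma \ref{curves}) overlaps with \cite{MO}; we derive it directly, degenerate parameters included.

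Section \ref{s2} collects the tools, and Section \ref{s3} deduces the criterion. The two assertions of Theorem \ref{main} are proved in Sections \ref{s4} and \ref{s5}. Section \ref{s6} contains the proofs of Theorem \ref{expo} and the corollaries.

\section{Preliminaries}\label{s2}

We need an algebraic description of closed forms, some facts on invariant curves, and a lemma on rational solutions.

\subsection{Admissible fields}

Let $\cK\neq\C$ be a field of meromorphic functions on a disc, finitely generated over $\C$. Let $\Omega$ be its space of K\"ahler differentials over $\C$. A \emph{flag} is a sequence $\omega_1,\dots,\omega_l$ with $\omega_k\in\mathfrak g_k\otimes\Omega$, where the $\mathfrak g_k$ are finite-dimensional complex Lie algebras, such that
\begin{itemize}
\item[(F1)] each $\omega_k$ vanishes when evaluated as a meromorphic $1$-form on the disc;
\item[(F2)] $d\omega_k+\frac12[\omega_k,\omega_k]\equiv0$ modulo the ideal generated by the components of $\omega_1,\dots,\omega_{k-1}$.
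\end{itemize}
We call $\cK$ \emph{admissible} if it has a flag whose components span a hyperplane of $\Omega$. By (F1), this hyperplane consists of all elements that vanish on the disc. It follows that $df/dg\in\cK$ whenever $f,g\in\cK$ and $g$ is not constant.

\begin{lem}\label{adm}
Finitely many members of $\mathcal C$ on a common domain lie, together with the variable $x$, in an admissible field near each point of a dense open subset.
\end{lem}

\begin{proof}
The field $\C(x)$ is admissible. Flags can be carried into larger fields, pulled back by nonconstant holomorphic maps, and concatenated. To prove that a field containing $x$ is admissible, it is enough to find a flag modulo which $dx$ spans $\Omega$. Hence composita of admissible fields containing $x$ are admissible, and so are their finite extensions. This covers (C1). We check the other operations, starting from an admissible field that contains $x$ and the data.

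For (C2), adjoin a local fundamental matrix $Y$ and append $\omega=Y^{-1}(dY-MY\,dx)$ to the flag. Then $d\omega+\omega\wedge\omega=-Y^{-1}(dM\wedge dx)Y$. This vanishes modulo the old flag, because $dM\equiv M'dx$.

For (C3), take an affine chart of the abelian variety on which $\varphi$ is regular, and adjoin the coordinates of the point $(f_1,\dots,f_g)$. The invariant $1$-forms give closed elements $\epsilon_1,\dots,\epsilon_g$ of $\Omega$, whose span contains the differentials of these coordinates. Append $\omega=(\epsilon_\alpha-df_\alpha)_\alpha$, with values in an abelian Lie algebra.

For (C4), consider each substitution $\psi(\phi)$ occurring in $\Phi$, evaluated on the graph. If $\phi$ is not constant, pull back by $\phi$ an admissible field containing $\psi$ and its variable. Take the field generated by $x$, $y$ and all these fields, and concatenate the flags. Modulo the resulting flag we have $d\psi(\phi)\equiv\psi'(\phi)\,d\phi$, and this is trivially true for constant $\phi$. The chain rule now gives $0\equiv\Phi_x\,dx+\Phi_y\,dy$. Thus $dy$, and then every $d\phi$, is congruent to a multiple of $dx$, so $dx$ spans $\Omega$ modulo the flag.
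\end{proof}

\subsection{Darboux polynomials}

Let $Z$ be a polynomial vector field on $\C^2$. A polynomial $f\ne0$ is a \emph{Darboux polynomial} with \emph{cofactor} $K$ if $Zf=Kf$ and $K$ is a polynomial. Its factors are again Darboux polynomials. An irreducible algebraic curve is invariant exactly when its equation is a Darboux polynomial.

A \emph{separatrix} at an equilibrium is an irreducible germ of invariant analytic curve. The following facts go back to Briot, Bouquet, Poincar\'e and Dulac.

\begin{thm}[see \cite{Br,IY}]\label{local}
Consider an equilibrium with nonzero eigenvalues $\lambda_1,\lambda_2$. If $\lambda_1/\lambda_2\notin\Q_{>0}$, it has exactly two separatrices, which are smooth and transverse. If $\lambda_1/\lambda_2\in\Q_{>0}$, then either the field is analytically linearizable, or there is exactly one separatrix and it is smooth.
\end{thm}

\begin{lem}\label{cof}
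Let $P$ be such an equilibrium, with $\lambda_1+\lambda_2\neq0$. Let $f$ be an irreducible Darboux polynomial whose cofactor satisfies $K(P)=\eta(\lambda_1+\lambda_2)$ with $\eta\neq0$. Then one of the following holds:

\emph{(a)} $K(P)$ is an eigenvalue; \quad \emph{(b)} $\eta=1$; \quad \emph{(c)} $\eta>1$ and $\lambda_1/\lambda_2\in\Q_{>0}$.
\end{lem}

\begin{proof}
Since $K(P)f(P)=0$, the curve $f=0$ passes through $P$. The number $K(P)$ is the sum of the values at $P$ of the cofactors of its local branches. A smooth branch contributes an eigenvalue, and two transverse smooth branches contribute $\lambda_1+\lambda_2$.

By Theorem \ref{local}, it remains to consider a field $\lambda(k\xi\pa_\xi+l\zeta\pa_\zeta)$ with coprime positive integers $k,l$. Its separatrices are $\xi=0$, $\zeta=0$ and $\zeta^k=\gamma\xi^l$ with $\gamma\ne0$. They contribute $k\lambda$, $l\lambda$ and $kl\lambda$. If there are several branches, or one singular branch (so that $k,l\ge2$), then $K(P)/\lambda\geq k+l$.
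\end{proof}

\subsection{A hypergeometric operator}

The variational equations below are governed by the operator of the incomplete beta function,
$$
\mathcal H_{\alpha,\beta}\,\rho=z(1-z)\rho'+\big(\alpha(1-z)-\beta z\big)\rho .
$$

\begin{lem}\label{hyp}
Assume that none of $\alpha$, $\beta$, $-\alpha-\beta$ is a positive integer. If $\rho\in\C(z)$ and $\mathcal H_{\alpha,\beta}\,\rho$ is a polynomial of degree at most one, then $\rho$ is constant.
\end{lem}

\begin{proof}
Finite poles of $\rho$ can lie only at $0$ and $1$. Comparing leading terms, a pole of order $n\geq1$ at $0$, $1$ or $\infty$ forces $\alpha=n$, $\beta=n$ or $-\alpha-\beta=n$, respectively.
\end{proof}

\section{Deduction of the algebraic criterion}\label{s3}

We show that one transcendental trajectory of closed form produces a rational solution of a linear equation. Geometrically, this solution is a transversely projective structure.

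\begin{prop}\label{proj}
Let $u,v$ be algebraically independent elements of an admissible field $\cK$, with $du/dv=g(u,v)$ for a rational function $g$. Then there is $T\in\C(u,v)$ such that
\begin{equation}\label{Sch}
T_v+gT_u+2g_uT+g_{uuu}=0 .
\end{equation}
\end{prop}

\begin{proof}
{\bf Step 1: a formal family of trajectories over $\cK$.} Put $D=d/dv$ and $\omega=du-g\,dv\neq0$. Let $\cT_k$ be the space of $\C$-derivations of $\cK$ annihilated by the forms $\omega_1,\dots,\omega_k$ of a flag as in the definition. Thus $\cT_l=\cK D$. By (F2),
\begin{equation}\label{br}
\omega_k([X,\delta])=X\big(\omega_k(\delta)\big)\qquad\text{for }X\in\cT_k,\ \delta\in\cT_{k-1}.
\end{equation}
By induction, each $\cT_k$ is therefore closed under brackets.

Let $k\ge1$ be the least index such that $\omega$ vanishes on $\cT_k$. By \eqref{br}, the $\cK$-subspace $\omega_k(\cT_{k-1})$ of $\mathfrak g_k\otimes\cK$ is stable under $D$. Its reduced echelon basis is then killed by $D$, so it consists of constant vectors. Hence there is $\delta\in\cT_{k-1}$ with $\omega_k(\delta)$ constant and $\omega(\delta)\neq0$. Subtracting a multiple of $D$, we obtain $\delta v=0$ and $\delta u\neq0$.

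Let $\mathcal X=\{X\in\cT_k: Xv=0\}$. Its elements kill $u$, and \eqref{br} gives $[\mathcal X,\delta]\subset\mathcal X$ and $[D,\delta]\in\mathcal X$. By induction $\mathcal X$ kills every $\delta^nu$. Consequently
\begin{equation}\label{comm}
D\delta^nu=\delta^nDu=\delta^n\big(g(u,v)\big),\qquad n\ge0 .
\end{equation}

{\bf Step 2: a polynomial relation.} Let $F=\C(u,v)$ and $\cR=F[u_1^{\pm1},u_2,u_3,\dots]$, with new indeterminates $u_n$. Put $\mathbf u=u+\sum_{n\geq1}u_nh^n$ and extend $D$ to $\cR$ by $D\mathbf u=g(\mathbf u,v)$. Give $u_n$ \emph{order} $n$ and \emph{depth} $n-1$. Then $D$ preserves the grading by order and does not raise the depth.

By \eqref{comm}, the $F$-homomorphism $\cR\to\cK$, $u_n\mapsto\delta^nu/n!$, commutes with $D$. Since $\cK$ has finite transcendence degree, there is a least $n$ for which the images of $u_1,\dots,u_n$ are algebraically dependent over $F$. The kernel in $F[u_1^{\pm1},u_2,\dots,u_n]$ is generated by one nonunit $\Psi_0\ne0$. So $D\Psi_0=\kappa\Psi_0$, and comparison of depths and orders shows that $\kappa\in F$.

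{\bf Step 3: reduction of the relation.} For $j\ge-1$ define $\C$-derivations of $\cR$ by $L_jv=0$ and $L_j\mathbf u=h^{j+1}\pa_h\mathbf u$. They commute with $D$ and satisfy $[L_i,L_j]=(i-j)L_{i+j}$. For $j\geq1$, the map $L_j$ is $F$-linear and lowers order and depth by $j$. If $u_n$, $n\ge2$, is the last variable occurring in $\Psi$, then $L_{n-1}\Psi=u_1\pa\Psi/\pa u_n\neq0$. The common kernel of $L_1,L_2,\dots$ is therefore $F[u_1^{\pm1}]$.

Apply operators $L_j$, $j\ge1$, to $\Psi_0$ for as long as a nonzero result is possible, and take a homogeneous component. We obtain a unit $\beta u_1^n$, $\beta\in F$, which also solves $D\Psi=\kappa\Psi$. Dividing $\Psi_0$ by it, we see that $\cR^D:=\ker D$ is larger than $\C$.

Put $\Sigma_1=u_2/u_1$ and $\Sigma_2=u_3/u_1-u_2^2/u_1^2$. For $i\geq1$, the element $L_i\Sigma_j$ is $1$ if $i=j$ and $0$ otherwise. We claim that
\begin{equation}\label{claim}
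\Sigma_j+\beta u_1^j\in\cR^D\quad\text{for some }j\in\{1,2\},\ \beta\in F .
\end{equation}
Suppose first that $\cR^D$ contains an element $\Psi=\beta u_1^n\notin\C$. If $n=0$, replace it by $L_{-1}\Psi=\beta_uu_1\neq0$. Then $L_{-1}\Psi/(2n\Psi)$ has the form \eqref{claim} with $j=1$.

Otherwise, take $\Psi\in\cR^D\setminus\C$ homogeneous for the order and of least depth. All $L_j\Psi$ with $j\ge1$ lie in $\C$, and exactly one of them is nonzero. Its index is $1$ or $2$, because $L_j$ is a multiple of $[L_{j-1},L_1]$ for $j\geq3$. Normalize so that $L_j\Psi=1$. Then $\Psi-\Sigma_j$ lies in $F[u_1^{\pm1}]$ and has order $j$. This proves \eqref{claim}.

If $\Psi$ satisfies \eqref{claim} with $j=1$, then $(L_{-1}\Psi-\Psi^2)/3$ satisfies it with $j=2$. So $D(\Sigma_2+Tu_1^2/6)=0$ for some $T\in F$. Since $D\Sigma_2=g_{uuu}u_1^2/6$ and $Du_1=g_uu_1$, this is \eqref{Sch}.
\end{proof}

The next proof is the developing map argument for transversely projective foliations; compare \cite{CLLPT}.

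\begin{prop}\label{sep}
Let $Z$ be a polynomial vector field and $g=Zu/Zv$. Let $P$ be an equilibrium whose linear part is invertible, has nonzero trace and is not scalar. If \eqref{Sch} has a rational solution, then an invariant algebraic curve passes through $P$.
\end{prop}

\begin{proof}
If $H_v+gH_u=0$ and $H_u\neq0$, then the Schwarzian derivative $\{H;u\}$ solves \eqref{Sch}. Call a local first integral $H$ with values in $\mathbf P^1$ \emph{distinguished} if it is a submersion and $\{H;u\}=T$. Let $\Gamma$ be the union of the polar curves of $g$ and $T$. At a point outside $\Gamma$, solve $\{H;u\}=T$ on the line $v=\mathrm{const}$ and extend $H$ along the trajectories. This gives a distinguished germ, unique up to a M\"obius transformation.

Assume that no invariant algebraic curve contains $P$. Take a ball around $P$ that contains no other equilibrium and meets no invariant component of $\Gamma$. The local trajectory through any point of the punctured ball leaves $\Gamma$. Extension in a flow box thus provides distinguished germs at all these points. The punctured ball is simply connected, so it carries a single-valued distinguished first integral $H$.

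By Levi's extension theorem, $H=H_1/H_2$ near $P$ with coprime holomorphic germs. The form $H_2\,dH_1-H_1\,dH_2$ annihilates $Z$ and has no zero off $P$. By Hartogs' theorem it is a unit times $Zu\,dv-Zv\,du$. If $H_1$ or $H_2$ is nonzero at $P$, then a unit multiple of $Z$ is divergence free, and the trace vanishes. If both vanish at $P$, then the linear part of the form annihilates the radial field, and the linear part of $Z$ is scalar. Both cases are excluded.
\end{proof}

For a solution of \eqref{EF}, put $u=xy'/y$ and $v=cx^{a+2}y^{m-1}$. With time $\log x$, the pair $(u,v)$ is a trajectory of
\begin{equation}\label{Z}
Z=(v+u-u^2)\,\pa_u+v(A-Su)\,\pa_v .
\end{equation}
Let $S\neq0$. Then $u$ is constant only for the power solutions in Theorem \ref{main}. The field \eqref{Z} has the equilibrium $P=(A/S,-AB/S^2)$. Its linear part there is not scalar, and
\begin{equation}\label{trdet}
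\lambda_1+\lambda_2=\frac{B-A}S,\qquad\lambda_1\lambda_2=-\frac{AB}S .
\end{equation}
The substitution $u\mapsto1-u$, with time reversed, interchanges $A$ and $B$.

\begin{cor}\label{crit}
Let $S\neq0$, and suppose that \eqref{EF} has a solution of closed form that is not a power solution. Then \eqref{Z} has an irreducible invariant algebraic curve other than $v=0$, or \eqref{Sch} has a rational solution for $g=Zu/Zv$. If $AB(A-B)\neq0$, the first alternative holds.
\end{cor}

\begin{proof}
By Lemma \ref{adm}, $u$ and $v$ lie in an admissible field. If they are algebraically dependent, the Zariski closure of the trajectory is the required curve. Otherwise apply Propositions \ref{proj} and \ref{sep}.
\end{proof}

\section{Solvability}\label{s4}

For completeness, we verify the cases of Table \ref{tab}. The substitutions are known ones; see \cite{PZ}.

\begin{prop}\label{yes}
If $(a,m)$ belongs to Table \ref{tab}, every solution of \eqref{EF} has a closed form.
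\end{prop}

\begin{proof}
Case I is linear. For $m\ne1$, the value of $c$ can be changed by scaling $y$. The substitution $y=x\tilde y(1/x)$ interchanges $A$ and $B$, so only the unordered pair $\{A,B\}$ matters. An autonomous equation $w''=\phi(w)$ is solved by two quadratures and an inversion. This settles Case II. It also settles Case III, where $y=x^{1/2}w(\log x)$ gives $w''=w/4+cw^m$.

In Case 1 take $a=-15/7$ and $c=1$. With $\tau=7x^{1/7}$ and $W=x^{-3/7}y+6\tau^{-2}$ one finds $W_{\tau\tau}=W^2$. In Case 3 take $a=1$ and define $\tau$ by $x_\tau=y^{1/2}$; then $2x_{\tau\tau\tau}=cx$. In Case 6 take $a=2$ and $x_\tau=y^{2/3}$. Then $2x_\tau x_{\tau\tau\tau}-x_{\tau\tau}^2=4cx^2/3$, whence $3x_{\tau\tau\tau\tau}=4cx$.

For the other cases put $X=y^{m+1}$ and $Y=y'^2$, where $m\ne-1$. If $a=1$, then
$$
\frac{dY}{dX}=\frac{2cx}{m+1},\qquad\frac{d^2Y}{dX^2}=\frac{2c}{(m+1)^2}\,X^{-m/(m+1)}\,Y^{-1/2}.
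$$
This transformation is locally invertible and preserves closed forms. For $m=-4,-7,1,-2,-5/3,-7/5$ it gives the equivalences
\begin{gather*}
\{3,2\}\sim\{2/3,5/6\}\sim\{3,5\},\qquad\{3,-3\}\sim\{0,3/2\}\sim\{0,3\},\\
\{3,-1/3\}\sim\{2,-1/2\},\qquad\{3,-3/5\}\sim\{3,-3/2\}.
\end{gather*}
They reduce Cases 2, 4, 5, 8, 9 and 10 to cases already treated. Finally, if $a=-1/2$, then
$$
\frac{dX}{dY}=\frac{m+1}{2c}\,x^{1/2},\qquad\frac{d^2X}{dY^2}=\frac{m+1}{8c^2}\,Y^{-1/2}X^{-m/(m+1)} .
$$
For $m=-5/3$ this reduces Case 7 to the pair $\{3/2,2\}$.
\end{proof}

\section{Non-solvability}\label{s5}

Throughout this section we exclude Cases I--III, so that
\begin{equation}\label{stand}
S\neq0,1,\qquad A\neq B,\qquad A\neq2,\qquad B\neq2 .
\end{equation}

\begin{prop}\label{no}
If $(a,m)$ is outside Table \ref{tab}, every solution of closed form of \eqref{EF} is a power solution.
\end{prop}

\begin{proof}
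Suppose that there is another one. By Corollary \ref{crit}, the parameters fall into one of two classes.

{\bf Class 1:} the field \eqref{Z} has an irreducible invariant algebraic curve other than $v=0$.

{\bf Class 2:} there is no such curve, $AB=0$, and \eqref{Sch} has a rational solution.

\noindent Lemmas \ref{curves} and \ref{deg} below show that both classes are contained in the table.
\end{proof}

\subsection{The variational equations}

Give $u$ weight $1$ and $v$ weight $2$. Then $Z=Z_1+Z_0$, where
$$
Z_1=(v-u^2)\pa_u-Suv\,\pa_v,\qquad Z_0=u\pa_u+Av\pa_v,
$$
and $Z_k$ raises the weight by $k$. Call a Darboux polynomial \emph{minimal} if it has the least weight among those that are nonconstant and not divisible by $v$. Such a polynomial is irreducible.

In Class 1, let $f$ be minimal. Its cofactor $K$ has weight at most one, so it does not involve $v$. Restricting $Zf=Kf$ to $v=0$, we find integers $r,s\geq0$ with
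$$
f(u,0)=\mathrm{const}\cdot u^r(1-u)^s,\qquad K=r(1-u)-su .
$$

The part of $f$ of highest weight is a Darboux polynomial of $Z_1$ with cofactor $-(r+s)u$. An irreducible weighted homogeneous polynomial is a multiple of $u$ or of some $v-\gamma u^2$. The only ones that are Darboux polynomials of $Z_1$ are $v$ and
$$
E=v-\tfrac12(2-S)u^2,
$$
with cofactors $-Su$ and $-2u$. We may thus assume that the highest part of $f$ is $v^iE^j$, where $i+j\ge1$ and
\begin{equation}\label{newton}
r+s=Si+2j .
\end{equation}
The monomial $u^{r+s}$ occurs in $f$. If $v$ divides the highest part, then $r+s<2i+2j$. By \eqref{newton}, this shows that
\begin{equation}\label{izero}
S\neq2,\qquad\text{and}\qquad i=0\ \text{ if }S>2 .
\end{equation}

We first use the invariant line $v=0$.

\begin{lem}\label{line}
If none of $A-1$, $B-1$, $2-S$ is a positive integer, then $(r,s)=\nu\,(A-1,B-1)$ for some $\nu\in\C$.
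\end{lem}

\begin{proof}
Write $f=f_0(u)+f_1(u)v+\cdots$. The coefficient of $v$ in $Zf=Kf$ gives
$$
u(1-u)f_1'+(A-Su-K)f_1+f_0'=0 .
$$
For $\rho=u(1-u)f_1/f_0$ this reads $\mathcal H_{A-1,B-1}\,\rho=-K$, in the variable $u$. By Lemma \ref{hyp}, $\rho$ is a constant $-\nu$.
\end{proof}

We next use the curve at infinity. Put
$$
\mu=\frac1{2-S}=\frac1{m+1},\qquad z=\frac vE .
$$
Every homogeneous rational function of weight zero is a rational function of $z$. From $Z_1z=uz/\mu$ and $u^2=-2\mu(1-z)E$ we obtain
\begin{align}
Z_1\big(uE^{-k}\rho(z)\big)&=-2E^{1-k}\,\mathcal H_{(2k-1)\mu,\,1/2}\,\rho,\label{odd}\\
Z_1\big(E^{-1}\rho(z)\big)&=uE^{-1}\big(2\rho+z\rho'/\mu\big).\label{even}
\end{align}
We call $\mu$ \emph{regular} if neither $\mu$ nor $-\mu-1/2$ is a positive integer.

\begin{lem}\label{first}
If $\mu$ is regular, then
\begin{equation}\label{rs}
(4-S)(r-Ai)=2j(2-B),\qquad(4-S)(s-Bi)=2j(2-A).
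\end{equation}
\end{lem}

\begin{proof}
Write the part of $f$ of weight $2i+2j-1$ as $v^iE^j\cdot uE^{-1}\rho(z)$. Since $Z_0E=2E+(A-2)v$, the terms of weight $2i+2j$ in $Zf=Kf$ give
$$
-2\,\mathcal H_{\mu,1/2}\,\rho=r-Ai-2j-j(A-2)z .
$$
By Lemma \ref{hyp}, $\rho$ is constant. Hence $r-Ai-2j=-2\mu\rho$ and $j(A-2)=-(2\mu+1)\rho$. Eliminating $\rho$ yields the first identity. The second follows from \eqref{newton}.
\end{proof}

If $S=4$, then $\mu=-1/2$ is regular and $j\geq1$ by \eqref{izero}, so \eqref{rs} gives $B=2$. Thus $S\neq4$. We may therefore replace $u$ by $u+(A-2)/(4-S)$. Denoting the new coordinate again by $u$, we get
\begin{equation}\label{shift}
Z=Z_1+b\,(u\pa_u+2v\pa_v)-q\,\pa_u,
\end{equation}
where
\begin{equation}\label{bq}
b=\frac{A-B}{4-S}\neq0,\qquad q=\frac{(A-2)(2-B)}{(4-S)^2}\neq0 .
\end{equation}
The translation does not change the highest part of $f$. We use this coordinate only in the next lemma, which is stated in a form that also serves in Section \ref{s6}.

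\begin{lem}\label{third}
Consider a field \eqref{shift} with $bq\neq0$, $S\neq0,2,4$ and $\mu$ regular. Let $f$ be a minimal Darboux polynomial, with highest part $v^iE^j$. Then $j\geq1$, the number $S$ is real, and one of the following holds:
$$
S=-1\text{ and }q=-12b^2;\qquad0<S<2;\qquad2<S<4;\qquad S=8 .
$$
\end{lem}

\begin{proof}
The cofactor is $K=K_0-(Si+2j)u$ with $K_0\in\C$. Expand formally $\log\big(f/(v^iE^j)\big)=\phi_1+\phi_2+\cdots$, where $\phi_l$ is rational and homogeneous of weight $-l$. The equation $Z\log f=K$ gives
\begin{equation}\label{three}
Z_1\phi_1=K_0-2b(i+j),\quad Z_1\phi_2=b\phi_1-\frac{qju}{\mu E},\quad Z_1\phi_3=2b\phi_2+q\,\pa_u\phi_1 .
\end{equation}
By \eqref{odd} and Lemma \ref{hyp}, $\phi_1=\rho u/E$ with $\rho$ constant. Since $\mu\neq-1/2$, the first equation forces $\phi_1=0$ and $K_0=2b(i+j)$.

If $j=0$, then $K\ne0$ is also the cofactor of $v^i$. So $f-v^i$ is a Darboux polynomial of smaller weight, not divisible by $v$. It is not constant, because $K\neq0$. This contradicts minimality, and therefore $j\ge1$.

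Suppose that $2\mu\notin\mathbb Z$. By \eqref{even}, the second equation of \eqref{three} has the unique solution $\phi_2=-qj/(2\mu E)$. For $\phi_3=uE^{-2}\rho(z)$, the third becomes
$$
\mathcal H_{3\mu,1/2}\,\rho=\frac{bqj}{2\mu}\neq0 .
$$
A constant $\rho$ is possible only if $3\mu+1/2=0$. By Lemma \ref{hyp}, $3\mu$ or $1/2-3\mu$ is therefore a positive integer.

Now $\mu\neq\pm1/2$. So, whether or not $2\mu\in\mathbb Z$, the number $\mu$ is real, and $\mu=1/3$, $\mu=-1/6$ or $|\mu|>1/2$. These are the stated ranges of $S$.

Finally let $S=-1$. We apply Painlev\'e's resonance condition \cite[Chapter XIV]{In}. Since $j\geq1$, the curve $f=0$ has a Puiseux branch $u\sim(2v/3)^{1/2}$ as $v\to\infty$. The time along it satisfies $dt=dv/(v(2b+u))$. Choosing $t=0$ at $v=\infty$, we obtain a Puiseux series $v\sim6t^{-2}$. Put
$$
w=e^{-2bt}v,\qquad\tau=e^{bt}/b,\qquad Q=q/b^2,\qquad W=w-Q/(2\tau^2).
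$$
Then $u=w_t/w$, and \eqref{shift} gives $w_{\tau\tau}=w^2-Qw/\tau^2$. That is,
$$
W_{\tau\tau}=W^2+\Lambda(\tau),\qquad \Lambda(\tau)=-\frac{Q(Q+12)}{4\tau^4}.
$$
Let $\zeta=\tau-1/b$ and $W=6\zeta^{-2}+V$. The Puiseux series $V=o(\zeta^{-2})$ satisfies
$$
V''-12\zeta^{-2}V=V^2+\Lambda .
$$
The left side sends $\zeta^\gamma$ to $(\gamma-4)(\gamma+3)\zeta^{\gamma-2}$. Comparing leading terms gives $V=O(\zeta^2)$. The coefficient of $\zeta^2$ then gives $\Lambda''(1/b)=0$. As $Q\neq0$, we conclude that $Q=-12$.
\end{proof}

\subsection{The first class}

We return to the coordinates of \eqref{Z}, and define $\eta$ by
\begin{equation}\label{eta}
rB-sA=\eta\,(B-A).
\end{equation}
By \eqref{trdet}, $K(P)=\eta(\lambda_1+\lambda_2)$. If $AB\eta\neq0$, Lemma \ref{cof} applies, and its alternative (a) reads
\begin{equation}\label{eig}
\eta(\eta-1)(A-B)^2=ABS .
\end{equation}

\begin{lem}\label{curves}
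Parameters of Class 1 that satisfy \eqref{stand} belong to Cases 1--8 of Table \ref{tab}.
\end{lem}

\begin{proof}
In the first three steps $\mu$ is regular, and we go through the alternatives of Lemma \ref{third}.

{\bf Step 1: $S=-1$.} By \eqref{bq}, the condition $q=-12b^2$ is $(7A+1)(7A+6)=0$. This is Case 1.

{\bf Step 2: $0<S<2$.} As $v\to\infty$, the equation $f=0$ has $j$ Puiseux roots $u\sim(2\mu v)^{1/2}$. They are distinct because $f$ is irreducible. Each solves $du/dv=g$, where $g=Zu/Zv$, and for $u\sim(2\mu v)^{1/2}$ one has
$$
g_u=\frac{1-2u}{v(A-Su)}+\frac{S(v+u-u^2)}{v(A-Su)^2}=\Big(\frac2S-\frac12+o(1)\Big)\frac1v .
$$
The difference of two such roots would therefore have leading exponent $2/S-1/2>1/2$. But it is $o(v^{1/2})$. Hence $j=1$.

Now \eqref{rs} gives $\eta=2(2-S)/(4-S)\in(0,1)$. If $AB=0$, then \eqref{eta} says that $r$ or $s$ equals $\eta$, which is impossible. So \eqref{eig} holds by Lemma \ref{cof}. Using $(A-B)^2=S^2-4AB$, it reduces to $(A-2)(B-2)=0$, contrary to \eqref{stand}.

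{\bf Step 3: $2<S<4$ or $S=8$.} Here $i=0$ and
$$
(r,s)=\frac{2j}{4-S}\,(2-B,\,2-A).
$$
So $A$ and $B$ are real. Both exceed $2$ if $S=8$, and both are less than $2$ if $S<4$. If $S=8$ and $A$ is an integer, we are in Case 8. Otherwise Lemma \ref{line} applies and gives $(2-B)(B-1)=(2-A)(A-1)$. Since $A\neq B$, this means $S=3$.

\smallskip
There remain the value $S=3$ with $A,B<2$, and the non-regular values
\begin{equation}\label{sing}
S=2-\frac1M\quad(M=2,3,4,\dots),\qquad S=2+\frac2N\quad(N=3,5,7,\dots).
\end{equation}
We regard $S=3$ as $N=2$. In all these cases $r+s>0$ by \eqref{newton}, and $r+s=2j$ if $S>2$.

{\bf Step 4: neither $A-1$ nor $B-1$ is a positive integer.} This includes the remaining case $S=3$. Lemma \ref{line} gives
$$
A=1+\frac r\nu,\qquad B=1+\frac s\nu,\qquad\eta=-\nu,
$$
where $\nu=-M(r+s)\leq-2$ if $S<2$, and $\nu=Nj\geq2$ if $S>2$. Thus $A,B>0$, and $\lambda_1,\lambda_2$ are real of opposite signs. By Lemma \ref{cof}, equation \eqref{eig} holds. In terms of the nonzero integer $\delta=r-s=\nu(A-B)$, it becomes
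\begin{equation}\label{dio}
\delta^2\Big(4+\frac4\nu+\frac S{\nu^2}\Big)=S^3 .
\end{equation}

If $S<2$, the bracket lies strictly between $2$ and $4$. Hence $\delta^2=1$ and $S^3<4$, which forces $S=3/2$. Then \eqref{dio} is $(\nu+6)(5\nu+2)=0$. So $\nu=-6$ and $\{r,s\}=\{1,2\}$. This is Case 2.

If $S>2$, the bracket exceeds $4$ and $\delta$ is even. As $S\le3$, we get $\delta^2=4$ and $S^3>16$, so $S=3$ or $S=8/3$. For $S=3$, equation \eqref{dio} is $(\nu-2)(11\nu+6)=0$. Then $\{r,s\}=\{0,2\}$ and $2\in\{A,B\}$, which is excluded. For $S=8/3$ it is $(\nu-6)(5\nu+3)=0$. Then $\{r,s\}=\{1,3\}$, and we are in Case 7.

{\bf Step 5: $A-1$ or $B-1$ is a positive integer.} By symmetry and \eqref{stand}, we may assume that $A$ is an integer and $A\geq3$. By \eqref{sing}, either $3/2\le S\le12/5$ or $S=8/3$. Thus $-A<B<0$, and $\eta>0$ by \eqref{eta}. From \eqref{trdet},
$$
S^2(\lambda_1-\lambda_2)^2=S^2-4A(A-S)(S-1),
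$$
which decreases as $A$ increases. For $A=3$ it equals $13S^2-48S+36$, and this is negative on $[3/2,12/5]$. It is also negative for $A=4$, $S=8/3$. The pair $A=3$, $S=8/3$ is Case 5. For all other pairs the eigenvalues are non-real conjugates. Since $K(P)$ is real, Lemma \ref{cof} gives $\eta=1$, that is,
$$
(r-1)B=(s-1)A .
$$

If $s\geq2$, this gives $r<0$. If $s=1$, then $r=1$, and $(i,j)=(0,1)$ by \eqref{newton}. So $f$ is a multiple of $u(1-u)+\gamma v$, and $Zf=Kf$ requires
$$
1-2u+\gamma\big(A-1+(2-S)u\big)=0 .
$$
This implies $A=B$, which is excluded. Therefore $s=0$, and
$$
r\ge3,\qquad A=S\,\frac{r-1}{r-2}.
$$

If $S<2$, then $A\geq3$ forces $r=3$. So $A=2S<4$, whence $A=3$ and $S=3/2$. This is Case 3. If $S>2$, then $r$ is even, so $A\leq\frac83\cdot\frac32=4$. Equality is Case 6. Otherwise $A=3$ and $2<S=3-3/(r-1)\le12/5$. This gives $r=6$ and $S=12/5$, which is Case 4.
\end{proof}

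\subsection{The second class}

\begin{lem}\label{deg}
Parameters of Class 2 that satisfy \eqref{stand} belong to Case 9 or 10 of Table \ref{tab}.
\end{lem}

\begin{proof}
By symmetry let $A=0$, so that $B=S\neq0,1,2$. Assume that $S\neq3/2$; we must show that $S=3$. We have $g=-S^{-1}\big(1/u+(1-u)/v\big)$. With $T=u^2W$, equation \eqref{Sch} becomes
$$
(Z+2-4u)W=6v/u^5 .
$$
The operator on the left sends $u^kv^l$ to
$$
ku^{k-1}v^{l+1}+(k+2)u^kv^l-(k+Sl+4)u^{k+1}v^l .
$$
Hence it sends
\begin{equation}\label{Wstar}
W_*=-\frac3{2u^4}+\frac1{u^3v}-\frac1{2u^2v^2}+\frac{S-1}{uv^2}
\end{equation}
to $6v/u^5-(S-1)(3-2S)/v^2$. So the rational function $G=v^2(W-W_*)$ satisfies
\begin{equation}\label{G}
ZG+\big(2+(2S-4)u\big)G=(S-1)(3-2S)\neq0 .
\end{equation}

Every polar curve of $G$ is invariant, since otherwise $ZG$ would have a pole of higher order along it. Thus $G\in\C[u,v^{\pm1}]$. If a negative power of $v$ occurred, the coefficient $G_l(u)$ of the lowest one would satisfy $u(1-u)G_l'+(2+\mathrm{const}\cdot u)G_l=0$. The lowest term in $u$ shows that this is impossible. So $G$ is a polynomial.

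Restricting \eqref{G} to $v=0$, we see that $G(u,0)$ is nonzero of degree $2S-4$. Hence $S>2$ and $G$ is not constant. Its highest part is a Darboux polynomial of $Z_1$, so it is a multiple of $v^iE^j$ with $Si+2j=2S-4\le 2i+2j$. It follows that $i=0$ and $j=S-2\geq1$.

The right side of \eqref{G} does not affect the terms of weight $2j$. So the proof of Lemma \ref{first} applies to $G$, with $r=-2$ and the regular value $\mu=-1/j$. It gives $-2(4-S)=-2(S-2)^2$, that is, $S(S-3)=0$. Therefore $S=3$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.} Combine Propositions \ref{yes} and \ref{no}. \qed

\section{The exponential equations and the classical examples}\label{s6}

\noindent{\bf Proof of Theorem \ref{expo}.}
(i) Put $u=y'/y$, $v=ce^xy^{m-1}$ and $S=1-m\neq0,1$. The associated field is
$$
Z=(v-u^2)\pa_u+v(1-Su)\pa_v .
$$
The function $u$ is constant only for the stated solutions. At the equilibrium $(1/S,1/S^2)$ the linear part is not scalar, with trace $-2/S$ and determinant $1/S$. As in Corollary \ref{crit}, it suffices to show that there is no minimal Darboux polynomial $f=\sum f_l(u)v^l$.

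For such an $f$ we may take $f_0=u^r$, and then $K=-ru$. If $r=0$, the first nonzero $f_l$ with $l\geq1$ satisfies $u^2f_l'=l(1-Su)f_l$, which is impossible at $u=0$. So $r\geq1$, and
$$
-u^2f_1'+\big(1+(r-S)u\big)f_1=-ru^{r-1}.
$$
The lowest term of $f_1$ has degree $r-1$, and its highest term must have degree $r-S$. Thus $m=1-S$ is a nonnegative integer, and so $m\geq2$.

Replacing $u$ by $u+1/(4-S)$ brings $Z$ to the form \eqref{shift}, with $b=2/(4-S)$ and $q=b^2/4$. Here $S\le-1$, and $\mu=1/(m+1)$ is regular. Lemma \ref{third} gives $q=-12b^2$, a contradiction.

(ii) Put $u=xy'$, $v=cx^{a+2}e^y$ and $A=a+2$. The associated field is
$$
Z=(v+u)\pa_u+v(A+u)\pa_v ,
$$
and again $u$ is constant only for the stated solutions.

Suppose that $f$ is a minimal Darboux polynomial. Restriction to $v=0$ shows that its cofactor is a constant $r$. The leading field is now $Z_1=v\pa_u+uv\pa_v$. Its irreducible homogeneous Darboux polynomials are $v$ and $E=v-u^2/2$, with cofactors $u$ and $0$. So the highest part of $f$ may be taken to be $E^j$, with $j\geq1$.

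Replacing $u$ by $u+a$ gives $Z=Z_1+u\pa_u+2v\pa_v-a\pa_u$. Expand $\log(f/E^j)=\phi_1+\phi_2+\cdots$ as before, with $\phi_1=uE^{-1}\rho_1(z)$, $\phi_2=E^{-1}\rho_2(z)$ and $z=v/E$. The terms of weight $0$ give
$$
2z(z-1)\rho_1'+z\rho_1=r-2j .
$$
A rational solution has no finite pole, and for a nonzero polynomial the left side has positive degree. So $\rho_1=0$. The terms of weight $-1$ then give $z\rho_2'=-aj\neq0$, which has no rational solution. Hence $v=0$ is the only irreducible invariant algebraic curve.

Return to the original coordinates. If $A\neq0$, the equilibrium $(-A,A)$ has a non-scalar linear part with trace $1$ and determinant $-A$. Propositions \ref{proj} and \ref{sep} then finish the proof.

If $A=0$, we must exclude a rational solution $T=u^2W$ of \eqref{Sch}, where $g=1/u+1/v$. The equation reads $(Z+2)W=6v/u^5$. Let $W_*$ be \eqref{Wstar} with $S-1$ replaced by $-1$. Then $(Z+2)W_*=6v/u^5+2/v^2$, so $G=v^2(W-W_*)$ satisfies
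$$
ZG+(2-2u)G=-2 .
$$
As in Lemma \ref{deg}, $G$ is a polynomial. Its restriction $G_0$ to $v=0$ satisfies $uG_0'+(2-2u)G_0=-2$. Comparison of degrees shows that this is impossible. \qed

\vspace{2ex}
\noindent{\bf Proof of Corollary \ref{c1}.}
With $x=\xi$ and $y=\xi\theta$, equation \eqref{LE} becomes $y''=-x^{1-n}y^n$. So $A=3-n$ and $B=-2$. This pair lies in Table \ref{tab} exactly when $n\in\{0,1,5\}$. The Thomas--Fermi equation has $\{A,B\}=\{3/2,-2\}$, which is outside the table. With $x=1/\xi$ and $y=-\psi$, equation \eqref{iso} becomes $y''=-x^{-4}e^y$. In each case the condition at the origin excludes the exceptional solutions of Theorems \ref{main} and \ref{expo}. \qed

\vspace{2ex}
\noindent{\bf Proof of Corollary \ref{c2}.}
Let $\xi$ be the radius. For $d=2$, the variable $x=2\log\xi$ gives $\theta_{xx}=-\frac14e^x\theta^p$, and Theorem \ref{expo} applies. For $d\geq3$, the variable $x=\xi^{2-d}$ gives \eqref{EF} with $m=p$ and $A=-2/(d-2)$. The regular solution is not a power function. Case I is excluded by assumption. Case II requires $p=(4-d)/(d-2)$, which is $1$ or is not positive. Case III is $p=(d+2)/(d-2)$. Among Cases 1--10 only the first has $m>0$, and for integer $d$ it gives $(d,p)=(16,2)$. \qed

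\begin{thebibliography}{99}

\bibitem{ALMP}
{\sc P.~B. Acosta-Hum\'anez, J.~T. L\'azaro, J.~J. Morales-Ruiz, and C.~Pantazi}, {\em Differential Galois theory and non-integrability of planar polynomial vector fields}, J. Differential Equations, \textbf{264} (2018), 7183--7212.

\bibitem{Br}
{\sc M.~Brunella}, {\em Birational geometry of foliations}, Springer, Cham, 2015.

\bibitem{Ca}
{\sc G.~Casale}, {\em Feuilletages singuliers de codimension un, groupo\"{\i}de de Galois et int\'egrales premi\`eres}, Ann. Inst. Fourier, \textbf{56} (2006), 735--779.

\bibitem{CLLPT}
{\sc D.~Cerveau, A.~Lins Neto, F.~Loray, J.~V. Pereira, and F.~Touzet}, {\em Complex codimension one singular foliations and Godbillon--Vey sequences}, Mosc. Math. J., \textbf{7} (2007), 21--54.

\bibitem{Ch}
{\sc S.~Chandrasekhar}, {\em An introduction to the study of stellar structure}, University of Chicago Press, Chicago, 1939.

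\bibitem{Emden}
{\sc R.~Emden}, {\em Gaskugeln}, Teubner, Leipzig, 1907.

\bibitem{Fo}
{\sc R.~H. Fowler}, {\em Further studies of Emden's and similar differential equations}, Quart. J. Math., \textbf{2} (1931), 259--288.

\bibitem{GL}
{\sc K.~S. Govinder and P.~G.~L. Leach}, {\em Integrability analysis of the Emden--Fowler equation}, J. Nonlinear Math. Phys., \textbf{14} (2007).

\bibitem{Ha}
{\sc R.~Halburd}, {\em Global branching of solutions to ODEs and integrability}, arXiv:2502.15103 (2025).

\bibitem{IY}
{\sc Yu.~Ilyashenko and S.~Yakovenko}, {\em Lectures on analytic differential equations}, Amer. Math. Soc., Providence, RI, 2008.

\bibitem{In}
{\sc E.~L. Ince}, {\em Ordinary differential equations}, Dover, New York, 1956.

\bibitem{Lane}
{\sc J.~H. Lane}, {\em On the theoretical temperature of the Sun}, Amer. J. Sci. Arts (2), \textbf{50} (1870), 57--74.

\bibitem{Mach}
{\sc P.~Mach}, {\em All solutions of the $n=5$ Lane--Emden equation}, J. Math. Phys., \textbf{53} (2012), 062503.

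\bibitem{MR}
{\sc S.~C. Mancas and H.~C. Rosu}, {\em Two integrable classes of Emden--Fowler equations with applications in astrophysics and cosmology}, arXiv:1604.04807 (2016).

\bibitem{MO}
{\sc J.~Moulin Ollagnier}, {\em Liouvillian integration of the Lotka--Volterra system}, Qual. Theory Dyn. Syst., \textbf{2} (2001), 307--358; corrections and complements, ibid., \textbf{5} (2004), 275--284.

\bibitem{PZ}
{\sc A.~D. Polyanin and V.~F. Zaitsev}, {\em Handbook of exact solutions for ordinary differential equations}, Chapman \& Hall/CRC, Boca Raton, second~ed., 2003.

\bibitem{Si}
{\sc M.~F. Singer}, {\em Liouvillian first integrals of differential equations}, Trans. Amer. Math. Soc., \textbf{333} (1992), 673--688.

\bibitem{Th}
{\sc L.~H. Thomas}, {\em The calculation of atomic fields}, Proc. Cambridge Philos. Soc., \textbf{23} (1927), 542--548.

\bibitem{TZ}
{\sc Y.~Tian and M.~Zhang}, {\em On the meromorphic integrability of the critical systems for optimal sums of eigenvalues}, arXiv:2309.05568 (2023).

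\bibitem{Um}
{\sc H.~Umemura}, {\em Birational automorphism groups and differential equations}, Nagoya Math. J., \textbf{119} (1990), 1--80.

\bibitem{Yo}
{\sc H.~Yoshida}, {\em A criterion for the nonexistence of an additional integral in Hamiltonian systems with a homogeneous potential}, Phys. D, \textbf{29} (1987), 128--142.

\end{thebibliography}
\end{document}
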